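\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb R}
\def\DD{\mathbb D}
\def\F{\mathcal F}
\def\T{\mathcal T}
\def\p{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\title[Inverse problem for an interacting quantum field]{Inverse problem for an interacting quantum field in a time-dependent space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the correlation functions of a $P(\phi)_2$ quantum field near a world line determine the space-time metric, the couplings and the state in the whole causal diamond, up to a shift of the field. The metric and the couplings are smooth functions of space and time, the interaction has any strength, and the state is arbitrary. Neither perturbation theory nor analyticity is used. The proof sends large concentrated waves along broken light rays, and shapes them with a nilpotent control system so that their self-interaction acts on the field as a prescribed source. We also obtain the timelike tube theorem for these models.
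\end{abstract}
\maketitle

\section{Introduction}

This paper determines what an observer can learn about a self-interacting quantum field, and about the space-time carrying it, without leaving a small laboratory. The unknowns are the metric, the couplings and the state. We recover them in the region that signals from the laboratory can reach and return from.

We work in $1+1$ dimensions, where polynomial interactions can be constructed at every coupling strength. The background depends on time and is only assumed to be smooth. There is therefore no vacuum, no conserved energy and no analytic continuation in time.

\subsection{The $P(\phi)_2$ model}

Fix $m>0$ and write $K=\p_t^2-\p_x^2+m^2$. Let $\F$ be the Fock space of the free field of mass $m$ on the line, $H_0$ its Hamiltonian, and $\phi,\pi$ its time-zero fields, with $[\phi(f),\pi(h)]=i\int fh$. All coefficients and test functions are real. The Weyl operators are
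\[
D(b)=\exp\big(i\phi(b_1)-i\pi(b_0)\big),\qquad b=(b_0,b_1)\in C_c^\infty(\R)^2,
\]
so that $D(b)^*\phi D(b)=\phi+b_0$ and $D(b)^*\pi D(b)=\pi+b_1$.

An \emph{interaction} is a polynomial
\[
P(t,x,z)=\sum_{k=1}^n a_k(t,x)z^k,\qquad n\ge4\text{ even},
\]
with smooth coefficients of the following form. The coefficient $a_1$ vanishes outside a strip $|x|\le C$. For $k\ge2$ we have $a_k=\chi(x)\tilde a_k(t,x)$, where $\tilde a_k\in C^\infty(\R^2)$, $\tilde a_n>0$, and $\chi\in C_c^\infty(\R;[0,1])$ equals one near $[-1,1]$. The cutoff $\chi$ has no effect in the region that we study. We write $g=a_n$ for the leading coefficient. The Hamiltonians
\[
H(t)=H_0+V(t),\qquad V(t)=\int\wick{P(t,x,\phi(x))}\,dx,
\]
generate a unitary propagator $U(t,s)$, see Proposition \ref{p:direct}. The interacting field is
\[
\Phi(t,f)=U(0,t)\phi(f)U(t,0),\qquad f\in C_c^\infty(\R).
\]
Formally it solves $K\Phi+\wick{\p_zP(t,x,\Phi)}=0$. A \emph{state} $\omega$ is given by any density matrix on $\F$.

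This class includes fields on curved space-times. Take a timelike segment in a smooth globally hyperbolic surface diffeomorphic to the plane. In the radar coordinates of the segment, the metric has the form $\Lambda(t,x)(-dt^2+dx^2)$, the segment is $\{x=0,\ |t|<1\}$, and its causal diamond is
\[
\DD=\{(t,x):|t|+|x|<1\}.
\]
We define the field with potential $\lambda z^n+\dots$ on this space-time to be the above model with
\begin{equation}\label{metric}
g=\lambda\Lambda\quad\text{in }\DD .
\end{equation}
The mass, the curvature coupling and the convention for Wick ordering enter only the lower coefficients, which are arbitrary for us.

The model has a gauge freedom. For $\beta\in C_c^\infty(\R^2)$ put
\begin{equation}\label{shift}
P^\beta(t,x,z)=P(t,x,z+\beta)-P(t,x,\beta)+(K\beta)z,\qquad \omega^\beta(A)=\omega(D_\beta AD_\beta^*),
\end{equation}
where $D_\beta=D(\beta(0,\cdot),\p_t\beta(0,\cdot))$. By Proposition \ref{p:direct}(c), the field of $P^\beta$ is $D_\beta^*(\Phi-\beta)D_\beta$. Hence the pairs $(P,\omega)$ and $(P^\beta,\omega^\beta)$ cannot be distinguished in an open set where $\beta=0$.

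\subsection{Main result}

For an open set $O\subset\R^2$, let $\mathcal D_O(P,\omega)$ be the family of correlation functions
\[
\omega\big(e^{i\Phi(t_1,f_1)}\cdots e^{i\Phi(t_k,f_k)}\big),\qquad k\ge1,\quad \{t_j\}\times\supp f_j\subset O,
\]
indexed by the times and the test functions. The times may come in any order. These are the generating functions of the Wightman functions in $O$, and they exist in every state. Let $\T\subset\DD$ be any open set containing the segment $\{x=0,\ |t|<1\}$.

\begin{theorem}\label{t:main}
Let $P_1,P_2$ be interactions and $\omega_1,\omega_2$ states. Then $\mathcal D_\T(P_1,\omega_1)=\mathcal D_\T(P_2,\omega_2)$ if and only if there is $\beta\in C_c^\infty(\R^2)$, vanishing in $\T$, such that
\[
P_1=P_2^\beta\ \text{ in }\DD,\qquad \mathcal D_\DD(P_1,\omega_1)=\mathcal D_\DD(P_2^\beta,\omega_2^\beta).
\]
\end{theorem}

The diamond is optimal. By finite speed of propagation, changing $P$ outside $\overline\DD$ does not change the data. If neither interaction has a term of degree $n-1$, as for even polynomials, then $\beta=0$ and $P_1=P_2$ in $\DD$. A shift never changes $g$, so \eqref{metric} gives the following.

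\begin{corollary}
For a fixed constant $\lambda>0$, the correlation functions in $\T$, taken in one unknown state, determine the metric in $\DD$.
\end{corollary}

Once the metric is known, no world line is needed. For open $\Omega\subset\DD$ we write $\hat\Omega=I^+(\Omega)\cap I^-(\Omega)$, where $I^\pm$ are the chronological future and past. Note that $\hat\T=\DD$.

\begin{theorem}\label{t:two}
Let $\Omega\subset\DD$ be non-empty and open, and suppose that $g_1=g_2$ in $\DD$. Then Theorem \ref{t:main} holds with $\T$ and $\DD$ replaced by $\Omega$ and $\hat\Omega$.
\end{theorem}

For example, $\Omega$ may consist of two arbitrarily small timelike separated discs. The data then determine the couplings and the state in the diamond between them.

Finally, let $\mathcal A(O)$ be the von Neumann algebra generated by the operators $e^{i\Phi(t,f)}$ with $\{t\}\times\supp f\subset O$. The proof gives the timelike tube theorem.

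\begin{corollary}\label{c:tube}
For every interaction, $\mathcal A(\T)=\mathcal A(\DD)$.
\end{corollary}

\subsection{Outline of the proof of Theorem \ref{t:main}}

Equal data give a non-zero operator $W$ that intertwines the two fields in $\T$. It then also intertwines the unitaries $S(J)$ that describe the effect of a classical source $J$ supported in $\T$. The task is to move the sources out of $\T$.

A source can displace the field by a classical wave $w$, and the fluctuations around $w$ feel the interaction $P^w$. We choose $w$ large but so concentrated that $w,w^2,\dots,w^{n-2}$ are negligible while $w^{n-1}$ is not. The fluctuations then see the original interaction together with the source $Kw+ngw^{n-1}$. A finite-dimensional controllability argument shows that a train of pulses, emitted from $\T$ and travelling along a light ray, can make this source approximate any prescribed function along the ray.

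The pulses leave the diamond, and removing them takes a source that is not available to the observer. We therefore work with
\[
B(J,J')=S(J)^{-1}S(J+J')S(J')^{-1},
\]
from which that source cancels. The first argument can be moved along future light rays and the second along past light rays, so that the two meet at the vertex of a broken ray. For a free field $B$ is a scalar. For an interacting field these operators generate the local algebra at the vertex.

The observer controls the position of the new source only through the integral of the unknown $g$ along the ray. If these integrals differed for the two interactions, then some sources would overlap in one model and be causally ordered in the other. This is impossible, and so $g$ is determined.

\subsection{Discussion and relation to earlier work}

The idea that a non-linearity can create artificial sources in an inaccessible region is due to Kurylev, Lassas and Uhlmann \cite{KLU}. They recovered the conformal class of a time-dependent metric from local measurements of classical waves. Non-linear terms were recovered in \cite{LUW}, and by non-linear geometric optics in \cite{SBS}. Broken light rays that leave an observer and return were used by Chen, Lassas, Oksanen and Paternain \cite{CLOP1,CLOP2} to recover connections. The gauge \eqref{shift} is familiar from classical inverse source problems \cite{LL}.

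The works \cite{KLU,LUW,CLOP1,CLOP2} differentiate a solution with respect to small sources and read the coefficients from a hierarchy of linear equations. We do not have such a hierarchy, since the fluctuations of a quantum field are not small and its moments satisfy no closed system. They also collide three or four transversal waves, whereas on the line there are only two null directions.

Much less is known for quantum fields. Sasaki and Suzuki \cite{SS} solved an inverse scattering problem for a field obeying a linear equation. Lassas, Nursultanov, Oksanen and Schotland \cite{LNOS} recovered the density of atoms in a model of quantum optics from two-photon measurements. Schroer \cite{Schroer} discussed uniqueness in inverse scattering under a crossing hypothesis. The metric can be read from the short distance singularity of a two-point function \cite{SAK}, but only where the field is observed. We know of no earlier result that recovers a time-dependent metric or coupling of a self-interacting quantum field away from the observation set.

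The timelike tube theorem was proved in Minkowski space by Borchers \cite{Borchers} and Araki \cite{Araki}. Strohmaier \cite{Strohmaier} treated free fields on space-times that are analytic in time. Strohmaier and Witten \cite{SW} treated general theories on real analytic space-times, assuming the existence of analytic states. Corollary \ref{c:tube} is restricted to $P(\phi)_2$, but it needs no analyticity of the metric, the couplings or any state.

Several of our tools are borrowed. Conjugation by time-dependent Weyl operators goes back to Hepp \cite{Hepp}. The shift relation and the causal factorization of $S(J)$ are of the kind taken as axioms by Buchholz and Fredenhagen \cite{BF}. Generating new forces through a non-linearity by large and fast controls is the method of Agrachev and Sarychev \cite{AS}. The model is that of Glimm and Jaffe \cite{GJ}, and time-dependent versions were studied, for example, in \cite{Schlegelmilch}. Our argument relies on estimates for Wick powers that are special to one space dimension, and it gives no stability estimate.

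\subsection{Outline of the paper}

Section \ref{s:int} reduces the theorems to Proposition \ref{p:main}, a statement about intertwiners. Section \ref{s:source} introduces sources, and Section \ref{s:conc} describes the effect of concentrated waves. The pulses are built in Section \ref{s:pulse} and used in Section \ref{s:ray} to move sources along light rays. Section \ref{s:proof} proves Proposition \ref{p:main}. The direct problem is treated in the appendix.

\section{Intertwiners}\label{s:int}

Subscripts $1$ and $2$ refer to two interactions $P_1$ and $P_2$. We say that a bounded operator $W$ on $\F$ \emph{intertwines in} an open set $O$ if
\[
We^{i\Phi_1(t,f)}=e^{i\Phi_2(t,f)}W\quad\text{whenever }\{t\}\times\supp f\subset O.
\]
This property is local in $O$, as one sees by splitting $f$ with a partition of unity. Taking adjoints shows that $W^*$ intertwines in the opposite direction. The next lemma is proved in Section \ref{s:source}.

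\begin{lemma}\label{l:local}
If $W\ne0$ intertwines in $O$, then $P_1=P_2$ in $O$.
\end{lemma}

In particular, the degrees agree if $O$ meets $\DD$. Most of the paper is devoted to the following statement.

\begin{proposition}\label{p:main}
Let $\Omega\subset\DD$ be non-empty and open, and let $W\neq0$ intertwine in $\Omega$.
\begin{itemize}
\item[(i)] If $\Omega=\T$, then $g_1=g_2$ in $\DD$.
\item[(ii)] If the coefficients of $z^n$ and $z^{n-1}$ in $P_1$ and $P_2$ agree in $\DD$, then $W$ intertwines in $\hat\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:two} and of Corollary \ref{c:tube}]
The ``if'' parts follow from the gauge invariance. Suppose that the data agree in $\Omega$, where $\Omega=\T$ in Theorem \ref{t:main}. Represent $\omega_j$ by a unit vector $\xi_j\in\F\otimes\ell^2$. Let $A_1$ be a product of operators $e^{i\Phi_1(t,f)}$ localized in $\Omega$, and let $A_2$ be the corresponding product for $P_2$. The equality of the data says that $A_1\xi_1\mapsto A_2\xi_2$ extends to a linear isometry on the closed span of the vectors $A_1\xi_1$. This span and its orthogonal complement are invariant under all $A_1$. Extending by zero, we obtain an operator $\mathbf W$ on $\F\otimes\ell^2$ with
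\[
\mathbf WA_1=A_2\mathbf W,\qquad \mathbf W\xi_1=\xi_2,\qquad \mathbf W^*\xi_2=\xi_1 .
\]
Each matrix entry of $\mathbf W$ intertwines in $\Omega$, and some entry is non-zero. Hence $P_1=P_2$ in $\Omega$. Moreover $g_1=g_2$ in $\DD$, by Proposition \ref{p:main}(i) or by assumption.

Choose $\beta\in C_c^\infty(\R^2)$ with $\beta=(a_{1,n-1}-a_{2,n-1})/(ng_2)$ in $\DD$. It vanishes in $\Omega$, so replacing $(P_2,\omega_2)$ by $(P_2^\beta,\omega_2^\beta)$ preserves the data in $\Omega$. After this replacement the coefficients of $z^{n-1}$ agree in $\DD$. Construct $\mathbf W$ again for the new pair. By Proposition \ref{p:main}(ii) all its entries intertwine in $\hat\Omega$, and Lemma \ref{l:local} gives $P_1=P_2$ there. For products $A_j$ localized in $\hat\Omega$ we get
\[
\langle\xi_2,A_2\xi_2\rangle=\langle\xi_2,\mathbf WA_1\xi_1\rangle=\langle\xi_1,A_1\xi_1\rangle .
\]
This proves the theorems. For the corollary, take $P_1=P_2$. Then Proposition \ref{p:main}(ii) says that $\mathcal A(\T)$ and $\mathcal A(\DD)$ have the same commutant.
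\end{proof}

\section{The field with a source}\label{s:source}

We identify $\F$ with $L^2(\mu)$, where $\mu$ is the Gaussian law of $\phi$ in the Fock vacuum, and put
\[
\mathcal C=\Dom H_0\cap\bigcup_{q>2}L^q(\mu).
\]
Weyl operators preserve $\mathcal C$. For $2\le r<\infty$ and $1<p\le2$ we have
\begin{equation}\label{wick}
\Big\|\int b\,\wick{\phi^k}\,dx\Big\|_{L^r(\mu)}\le C\|b\|_{L^p},\qquad
\|\phi(b)\|_{L^r(\mu)}\le C\|b\|_{H^{-1/2}},\qquad L^p(\R)\subset H^{-1/2}(\R).
\end{equation}
Indeed, the square of the first norm for $r=2$ is $k!\iint b(x)b(x')c(x-x')^k\,dx\,dx'$. The covariance $c$ lies in $L^s(\R)$ for all $1\le s<\infty$, so Young's inequality applies. The $L^r(\mu)$ norms are equivalent on polynomials of bounded degree \cite{Simon}.

For open $I\subset\R$, let $\mathcal R(I)$ be the von Neumann algebra generated by the $D(b)$ with $\supp b\subset I$. If $I$ is a bounded interval, then $\mathcal R(I)$ is a factor. Indeed, it commutes with $\mathcal R(\R\setminus\bar I)$, and the two algebras together act irreducibly because $C_c^\infty(\R\setminus\p I)$ is dense in $H^{\pm1/2}(\R)$.

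A \emph{source} is a function $J\in C_c^\infty(\R^2)$, and $U_J$ denotes the propagator of the interaction $P+Jz$. All limits of operators are strong limits. When unitaries converge to unitaries, so do their inverses and products. The following facts are proved in the appendix.

\begin{proposition}\label{p:direct}
For every interaction, $H(t)$ is essentially self-adjoint on $\mathcal C$. There is a strongly continuous unitary propagator with $i\p_tU(t,s)\xi=H(t)U(t,s)\xi$ for $\xi\in\Dom H(s)$. For $s<t$ it has the following properties.
\begin{itemize}
\item[(a)] If $P_\nu$ are interactions of degree $n$ and $\int_s^t\|V_\nu(r)-V(r)\|_{L^2(\mu)}dr\to0$, then $U_\nu(t,s)\to U(t,s)$.
\item[(b)] For $\xi\in\mathcal C$ we have $\|U(t,s)\xi-\xi\|\le\int_s^t\|H(r)\xi\|dr$.
\item[(c)] Let $w$ be smooth and supported in a strip $|x|\le C$, and let $D_w(t)=D(w(t,\cdot),\p_tw(t,\cdot))$. The propagator of $P^w$ is
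\[
e^{i\theta}D_w(t)^*U(t,s)D_w(s),\qquad \theta=\int_s^t\!\!\int\Big(\tfrac12wKw+P(w)\Big)dx\,dr .
\]
\item[(d)] Let $s=t_0<\dots<t_N=t$ and $f_j=\int_{t_{j-1}}^{t_j}J(r,\cdot)dr$. As the mesh tends to zero,
\[
e^{-i\phi(f_N)}U(t_N,t_{N-1})\cdots e^{-i\phi(f_1)}U(t_1,t_0)\to U_J(t,s).
\]
\item[(e)] Let $I$ be a bounded open interval and $A\in\mathcal R(I)$. Then $U(s,t)AU(t,s)\in\mathcal R(I')$ for every open $I'$ containing $\bar I+[s-t,t-s]$. This operator does not change if $P$ is altered outside a neighbourhood of $\{(r,x):s\le r\le t,\ \operatorname{dist}(x,I)\le t-r\}$. The time reversed statements also hold.
\end{itemize}
\end{proposition}

For $T$ so large that $\supp J\subset\{|t|<T\}$, we define
\[
S(J)=U(0,T)U_J(T,-T)U(-T,0),\qquad B(J,J')=S(J)^{-1}S(J+J')S(J')^{-1}.
\]
These operators do not depend on $T$. By (a), $S(J)$ is continuous under uniform convergence of sources supported in a fixed compact set. We also write $D_t(b)=U(0,t)D(b)U(t,0)$.

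\begin{lemma}\label{l:equiv}
Let $O$ be open. If $\{t\}\times\supp b\subset O$, then $D_t(b)$ is a limit of operators $e^{i\vartheta_\epsilon}S(J_\epsilon)$, where $\vartheta_\epsilon\in\R$ and $J_\epsilon\in C_c^\infty(O)$ do not depend on $P$. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] $W$ intertwines in $O$;
\item[(2)] $WS_1(J)=S_2(J)W$ for all $J\in C_c^\infty(O)$;
\item[(3)] $WD_{1,t}(b)=D_{2,t}(b)W$ whenever $\{t\}\times\supp b\subset O$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a smooth $\rho$ that vanishes on $(-\infty,-1]$ and equals one on $[-1/2,\infty)$. Put
\[
w(r,x)=\rho\big((r-t)/\epsilon\big)\big(b_0(x)+(r-t)b_1(x)\big),\qquad J_\epsilon=-\p_r^2w .
\]
Then $J_\epsilon\in C_c^\infty(O)$ for small $\epsilon$. Apply (c) to $P+J_\epsilon z$ on $[t-\epsilon,t]$. The second time derivative of $w$ cancels in the shifted interaction, whose coefficients are therefore bounded on this interval uniformly in $\epsilon$. By (b) and \eqref{wick}, its propagator tends to the identity. Thus $e^{i\theta}U_{J_\epsilon}(t,t-\epsilon)\to D(b)$, where
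\[
\theta=-\tfrac12\int_{t-\epsilon}^t\!\int w\,\p_r^2w\,dx\,dr+O(\epsilon).
\]
This proves the first claim, and with it the implication from (2) to (3). Clearly (3) implies (1). By (d) we have $S(J)=\lim e^{-i\Phi(t_N,f_N)}\cdots e^{-i\Phi(t_1,f_1)}$, so (1) implies (2).
\end{proof}

From now on we use the null coordinates $u=t-x$ and $v=t+x$. In these, $\DD=\{|u|<1,\ |v|<1\}$ and $K=4\p_u\p_v+m^2$.

\begin{lemma}\label{l:causal}
We have $S(J+J')=S(J)S(J')$, that is, $B(J,J')=1$, in each of the following cases:
\begin{itemize}
\item[(1)] $\supp J\subset\{t\ge c\}$ and $\supp J'\subset\{t\le c\}$;
\item[(2)] $\supp J\subset\{v>c\}$ and $\supp J'\subset\{v<c\}$, or the same with $u$ in place of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (1), split the propagators at time $c$. In case (2), apply (d) to the interaction $P+Jz$ and the source $J'$. It expresses $U_J(-T,T)U_{J+J'}(T,-T)$ as a limit of products of the operators $U_J(-T,t_j)e^{-i\phi(f_j)}U_J(t_j,-T)$. For a fine partition, the causal past of $\{t_j\}\times\supp f_j$ lies in $\{v<c\}$, so by (e) these operators do not depend on $J$. Hence $S(J)^{-1}S(J+J')=S(J')$.
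\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
Take bounded open intervals $I_0\Subset I$ with $\{s\}\times\bar I\subset O$. By Lemma \ref{l:equiv}, the non-zero operator $W_t=U_2(t,0)WU_1(0,t)$ commutes with $\mathcal R(I)$ for $t$ near $s$. Let $A\in\mathcal R(I_0)$ and $A_j=U_j(s,t)AU_j(t,s)$. The identity $W_tA=AW_t$ reads $W_sA_1=A_2W_s$. For $t$ near $s$ we have $A_j\in\mathcal R(I)$ by (e), and so $(A_1-A_2)W_s=0$. An element of a factor that annihilates a non-zero element of its commutant is zero. Thus $A_1=A_2$.

Take $A=D(b_0,0)$ with $b_0\in C_c^\infty(I_0)$, and let $\xi$ be the Fock vacuum. Both $\xi$ and $A\xi$ lie in $\mathcal C$, so we may differentiate $\langle U_j(t,s)A\xi,AU_j(t,s)\xi\rangle$ at $t=s$. With $X=V_1(s)-V_2(s)$, the equality of the two derivatives gives $\langle\xi,A^*XA\xi\rangle=\langle\xi,X\xi\rangle$. This means that
\[
\int(P_1-P_2)(s,x,b_0(x))\,dx=0 .
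\]
Letting $b_0$ tend to an arbitrary multiple of the indicator function of a subinterval, we get $P_1=P_2$ on $\{s\}\times I_0$.
\end{proof}

\section{Concentrated waves}\label{s:conc}

For $w,J\in C_c^\infty(\R^2)$ we write
\[
\mathcal N(w)=Kw+ngw^{n-1},\qquad \theta(w,J)=\iint\Big(\tfrac12wKw+Jw+P(w)\Big)dx\,dt .
\]

\begin{proposition}\label{p:conc}
Let $w_\nu,J_\nu,J$ be smooth and supported in a fixed compact set. Suppose that $w_\nu\to0$ in $L^q(\R^2)$ for some $q>n-2$, and that $J_\nu+\mathcal N(w_\nu)\to J$ in $L^1(\R_t;H^{-1/2})$. Then
\[
e^{i\theta(w_\nu,J_\nu)}S(J_\nu)\to S(J).
\]
\end{proposition}

\begin{proof}
By (c), $e^{i\theta(w_\nu,J_\nu)}U_{J_\nu}(T,-T)$ is the propagator of
\[
P(z+w_\nu)-P(w_\nu)+(J_\nu+Kw_\nu)z .
\]
This differs from $P+Jz$ by $(J_\nu+\mathcal N(w_\nu)-J)z$ and by multiples of $a_kw_\nu^jz^{k-j}$ with $1\le j\le n-2$ and $j<k$. These powers $w_\nu^j$ tend to zero in $L^1(\R_t;L^p)$ for some $p\in(1,2]$. The claim follows from \eqref{wick} and (a).
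\end{proof}

As a first application we show that the operators $B(J,J')$ see all local observables.

\begin{proposition}\label{p:vertex}
Let $N\subset\DD$ be non-empty and open, and let $W$ be bounded.
\begin{itemize}
\item[(i)] If $B(J,J')W=W$ for all $J,J'\in C_c^\infty(N)$, then $W=0$.
\item[(ii)] Suppose that $P_1$ and $P_2$ have degree $n$ and the same coefficients of $z^n$ and $z^{n-1}$ in $N$. If $WB_1(J,J')=B_2(J,J')W$ for all $J,J'\in C_c^\infty(N)$, then $W$ intertwines in $N$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\varphi\in C_c^\infty(N)$, and $\sigma\in C_c^\infty(0,1)$ with $\int\sigma^{n-1}=1$. For small $\eta>0$ put
\[
\sigma_\eta(x)=\eta^{-1/(n-1)}\sum_{l\in\mathbb Z}\sigma\Big(\frac{x-l\eta}{\eta^2}\Big),\qquad w=\varphi\sigma_\eta,\qquad J=-\mathcal N(w).
\]
As $\eta\to0$, we have $w\to0$ in $L^q$ for all $q<n-1$. The function $\sigma_\eta^{n-1}-1$ is the derivative of a function of size $O(\eta)$, and its local $L^2$ norm is $O(\eta^{-1/2})$. By interpolation between $H^{-1}$ and $L^2$, the function $g(w^{n-1}-\varphi^{n-1})$ is $O(\eta^{1/4})$ in $H^{-1/2}$, uniformly in $t$. Therefore
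\[
J+\mathcal N(w)=0,\qquad 2J+\mathcal N(2w)\to f:=(2^{n-1}-2)\,n\,g\,\varphi^{n-1}.
\]
Applying Proposition \ref{p:conc} twice gives
\begin{equation}\label{vertex}
e^{i\Theta}B(J,J)\to S(f),\qquad \Theta=\theta(2w,2J)-2\theta(w,J).
\end{equation}
Since $n-1$ is odd and $g>0$ in $N$, every element of $C_c^\infty(N)$ is a uniform limit of such functions $f$, with supports in a fixed compact set.

In case (i), the set of operators $A$ with $AW\in\mathbb CW$ is strongly closed. By \eqref{vertex} it contains all $S(f)$ with $f\in C_c^\infty(N)$. By Lemma \ref{l:equiv} it then contains all $D_t(b)$ localized in $N$. Two of these anticommute, which forces $W=0$.

In case (ii), the sources $J$ and $f$ are the same for both interactions. Also $\Theta_1-\Theta_2\to0$, since $w^k\to0$ in $L^1$ for $k\le n-2$. Hence $WS_1(f)=S_2(f)W$ for all $f\in C_c^\infty(N)$, and Lemma \ref{l:equiv} applies.
\end{proof}

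\section{Pulses}\label{s:pulse}

For a narrow wave moving to the right, the leading part of $\mathcal N$ will be $g$ times the operator
\[
\mathcal M(F)=4\p_u\p_yF+nF^{n-1},
\]
where $y$ is the integral of $g$ along the ray. In this section we show that $\mathcal M(F)$ can approximate any polynomial in $y$ while $F$ stays small in the sense of Proposition \ref{p:conc}.

\subsection{A single pulse}

We use Krener's theorem \cite{Krener}. It states that if a family of smooth vector fields on $\R^k$ is bracket generating at every point, then the set of points reached from a given point by following finitely many of the fields, each forward in time, has non-empty interior.

\begin{lemma}\label{l:profile}
For each integer $d\ge0$ there is $f(s,\tau)=\sum_{j=0}^df_j(s)\tau^j$, with $f_0$ a step function, $f_1,\dots,f_d$ Lipschitz and all $f_j$ compactly supported, such that
\begin{equation}\label{profile}
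4\p_s\p_\tau f+nf^{n-1}=\tau^d\rho(s)+\tau^{d+1}R(s,\tau),\qquad\int\rho\,ds=1 .
\end{equation}
Here $R$ is a polynomial in $\tau$. Its coefficients and $\rho$ are bounded and compactly supported.
\end{lemma}

\begin{proof}
Let $[f^{n-1}]_j$ be the coefficient of $\tau^j$ in $f^{n-1}$. It is an odd polynomial in $(f_0,\dots,f_j)$. Consider the system
\begin{equation}\label{control}
4(j+1)f_{j+1}'=-n[f^{n-1}]_j,\qquad j=0,\dots,d,
\end{equation}
with state $(f_1,\dots,f_{d+1})\in\R^{d+1}$ and piecewise constant control $f_0$. It is triangular, so its solutions are global. The vector field for $f_0=c$ is a polynomial $\sum_{k\le n-1}c^kY_k$, and the linear span of these fields contains every $Y_k$. Writing $\p_j=\p/\p f_j$, we have
\[
Y_{n-1}=-\frac n4\,\p_1,\qquad Y_{n-2}=-\frac{n(n-1)}4\sum_{j=1}^d\frac{f_j}{j+1}\,\p_{j+1}.
\]
For $j\le d$ the bracket $[Y_{n-2},\p_j]$ is a non-zero multiple of $\p_{j+1}$. So the family is bracket generating. By Krener's theorem, there are two points $z\neq z'$ that are reachable from the origin and differ only in the last coordinate.

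We claim that any control starting from the origin can be continued so that the state returns to the origin. Suppose that at the end of a control the first $j$ coordinates vanish, where $0\le j\le d$. Repeat the whole control with the opposite sign. During the repetition, $f_0,\dots,f_j$ are the negatives of their former values. So the increment of $f_{j+1}$ is reversed, and at the end the first $j+1$ coordinates vanish. The claim follows by induction.

In particular, some control takes $z$ to the origin. The last coordinate does not enter the right-hand side of \eqref{control}, so the same control takes $z'$ to $(0,\dots,0,c)$ with $c\ne0$. We have found a trajectory from the origin to this point. Extend its components $f_0,\dots,f_d$ by zero. Then \eqref{profile} holds with $\rho=-4(d+1)f_{d+1}'$, apart from the normalization, and $\int\rho\ne0$. Replacing $f$ by $\alpha f(s,\alpha^{n-2}\tau)$ multiplies $\rho$ by $\alpha^{n-1+(n-2)d}$. This is an odd power, so we can arrange that $\int\rho=1$.
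\end{proof}

\subsection{Trains of pulses}

\begin{lemma}\label{l:train}
Let $I$ be a bounded open interval and $\psi=\sum_{d=0}^{d_0}\psi_d(u)y^d$ with $\psi_d\in C_c^\infty(I)$. There are $p\in(1,2]$ and polynomials $F_\eta(u,y)$ in $y$, of bounded degree and with smooth coefficients supported in a fixed compact subset of $I$, such that as $\eta\to0$
\begin{itemize}
\item[(1)] the coefficients of $F_\eta$ tend to zero in $L^{p(n-2)}(\R)$;
\item[(2)] the coefficients of $\mathcal M(F_\eta)-\psi$ tend to zero in $L^p(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f^{(d)}$ and $\rho^{(d)}$ be given by Lemma \ref{l:profile}, translated to have supports in $s\ge0$. Set
\[
\delta=\eta^2,\qquad A_d=\eta^{-2d-1},\qquad\epsilon_d=\delta A_d^{2-n}\le\eta^4 .
\]
Then $A_d\delta/\epsilon_d=A_d^{n-1}$ and $A_d^{n-1}\delta^d=\eta/\epsilon_d$. Divide the line into the cells $I_l=[l\eta,(l+1)\eta]$. Define real numbers $\alpha=\alpha_{l,d}$ and variables $s=s_{l,d}$ by
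\[
\alpha^{\,n-1+(n-2)d}=\frac1\eta\int_{I_l}\psi_d\,du,\qquad s=\frac1{\epsilon_d}\Big(u-l\eta-\frac{d\,\eta}{d_0+1}\Big).
\]
The numbers $\alpha_{l,d}$ are uniformly bounded, and $O(1/\eta)$ of them are non-zero. Put
\[
F^{l,d}(u,y)=A_d\,\alpha\,f^{(d)}\big(s,\alpha^{n-2}\delta y\big),\qquad F^0=\sum_{l,d}F^{l,d}.
\]
For small $\eta$ the pulses $F^{l,d}$ have disjoint supports in $u$, and $F^{l,d}$ is supported in $I_l$. By \eqref{profile},
\[
\mathcal M(F^{l,d})=y^d\,\frac{\rho^{(d)}(s)}{\epsilon_d}\int_{I_l}\psi_d\,du+r^{l,d},
\]
where the coefficients of $r^{l,d}$ are $O(\delta\eta/\epsilon_d)$ and are supported in an interval of length $O(\epsilon_d)$. So the coefficients of $\sum r^{l,d}$ are $O(\delta)$ in $L^1$. Similarly, if $h$ is a coefficient of $F^0$, then
\[
\int|h|^{n-2}du\le C\sum_dA_d^{n-2}\epsilon_d/\eta=O(\eta).
\]
All these functions are bounded by a fixed power of $1/\eta$. By interpolation there is $p\in(1,2]$ such that the coefficients of $\sum r^{l,d}$ tend to zero in $L^p$, and those of $F^0$ in $L^{p(n-2)}$.

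The sum over $l$ of the main terms can be written as $y^d(\psi_d+e_d')$, where $e_d$ is Lipschitz, vanishes at the ends of every cell, and is $O(\eta)$. Put
\[
F=F^0-\sum_d\frac{e_d(u)\,y^{d+1}}{4(d+1)} .
\]
The correction cancels the terms $y^de_d'$. It changes the coefficients of $F^{n-1}$ by at most $C\eta(|F^0|+\eta)^{n-2}$, where $|F^0|$ is the largest modulus of a coefficient of $F^0$. This tends to zero in $L^p$, so $F$ satisfies (1) and (2).

It remains to make $F$ smooth. Only its coefficient of $y^0$ can fail to be Lipschitz, and this coefficient is not differentiated in $\mathcal M$. For fixed $\eta$, a sufficiently fine mollification in $u$ therefore changes the norms in (1) and (2) by less than $\eta$.
\end{proof}

\section{Moving a source along a light ray}\label{s:ray}

Fix a rectangle $R=\{u\in I,\ v_0<v<v_1\}\subset\DD$, and let $\kappa=(v_1-v_0)/4$. Put
\[
G(u,v)=\int_{v_0}^vg(u,v')\,dv',\qquad\zeta=\zeta_0(v)\zeta_1(t).
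\]
Here $\zeta_0$ and $\zeta_1$ are smooth cutoffs: $\zeta_0=0$ for $v\le v_0+\kappa$ and $\zeta_0=1$ for $v\ge v_0+2\kappa$, while $\zeta_1=1$ for $t\le3$ and $\zeta_1=0$ for $t\ge4$. For smooth $\psi(u,y)$ vanishing when $u$ is outside a compact subset of $I$, we define the source
\[
J_\psi=\zeta\,g\,\psi(u,G).
\]
It is supported in $\{t>-1\}$. Note that $\p_vG=g$ is non-negative everywhere and positive in $\DD$. Consequently:
\begin{itemize}
\item[($*$)] If $N\subset\DD\cap\{u\in I,\ v>v_1\}$ is open, then every $J\in C_c^\infty(N)$ equals $J_\psi$ for a unique $\psi$ compactly supported in the image of $N$ under $(u,v)\mapsto(u,G)$.
\end{itemize}

\begin{proposition}\label{p:ray}
Let $\psi$ be a polynomial in $y$. There are sources $E_\eta\in C_c^\infty(R)$, depending on $P$ only through $n$ and $g|_R$, such that
\[
B(E_\eta,J')\to B(J_\psi,J')
\]
for every source $J'$ supported in $\{t<2\}$.
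\end{proposition}

\begin{proof}
Let $F=F_\eta$ be given by Lemma \ref{l:train}, and set $w=\zeta F(u,G)$. The functions $w$ are supported in a fixed compact set, on which $G$ is bounded. Hence $w\to0$ in $L^{p(n-2)}(\R^2)$. In the interior of the set where $\zeta=1$,
\[
\mathcal N(w)-J_\psi=g\,(\mathcal M(F)-\psi)+4(\p_ug)\,\p_yF+4g(\p_uG)\,\p_y^2F+m^2F,
\]
with the right-hand side evaluated at $y=G$. This tends to zero in $L^p$ on that set.

The errors caused by the cutoff will be compensated by an emitter and an absorber. Take smooth $\tilde\zeta(v)$, equal to one for $v\le v_0+2\kappa$ and to zero for $v\ge v_0+3\kappa$. Take smooth $\hat\zeta(t)$, equal to zero for $t\le2$ and to one for $t\ge3$. Define
\[
E=\tilde\zeta\,(J_\psi-\mathcal N(w)),\qquad Z=\hat\zeta\,(J_\psi-\mathcal N(w)).
\]
The emitter $E=E_\eta$ is supported in $R$ and is determined by $\psi$, $n$ and $g|_R$. The absorber $Z$ is supported in $\{t\ge2\}$. We have
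\[
E+Z+\mathcal N(w)-J_\psi=(1-\tilde\zeta-\hat\zeta)(\mathcal N(w)-J_\psi).
\]
For $u\in I$, the first factor vanishes unless $v>v_0+2\kappa$ and $t<3$, and there $\zeta=1$. So the right-hand side tends to zero in $L^p(\R^2)$, and hence in $L^1(\R_t;H^{-1/2})$. Proposition \ref{p:conc} gives
\[
e^{i\theta(w,E+Z)}S(E+Z)\to S(J_\psi),\qquad e^{i\theta(w,E+Z+J')}S(E+Z+J')\to S(J_\psi+J').
\]
The two phases differ by $\iint J'w$, which tends to zero. Therefore $B(E+Z,J')\to B(J_\psi,J')$. Finally, Lemma \ref{l:causal} gives
\[
S(E+Z)=S(Z)S(E),\qquad S(E+Z+J')=S(Z)S(E+J'),
\]
and so $B(E+Z,J')=B(E,J')$.
\end{proof}

For two interactions we write $G_j$ and $J_{j,\psi}$ for the corresponding objects.

\begin{lemma}\label{l:move}
Let $P_1,P_2$ have the same degree, and let $g_1=g_2$ in $R$. Let $J_1',J_2'$ be sources supported in $\{t<2\}$. If $WB_1(E,J_1')=B_2(E,J_2')W$ for all $E\in C_c^\infty(R)$, then for every $\psi$
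\[
WB_1(J_{1,\psi},J_1')=B_2(J_{2,\psi},J_2')W .
\]
\end{lemma}

\begin{proof}
For polynomial $\psi$ this follows from Proposition \ref{p:ray}, as the sources $E_\eta$ are the same for both interactions. A general $\psi$ is a uniform limit of such polynomials on any bounded set, and $S$ is continuous in the source.
\end{proof}

The form of $\mathcal N$ is invariant under the reflections of $x$ and $t$. Reflecting $x$ gives the same results for future rays going to the left. Reflecting $t$ gives them for past rays and the second argument of $B$, provided that the first argument $J$ is supported in $\{t>-2\}$. In that case the auxiliary source $Z$ is supported in $\{t\le-2\}$, and Lemma \ref{l:causal} gives $B(J,E+Z)=B(J,E)$.

\section{Proof of Proposition \ref{p:main}}\label{s:proof}

By Lemma \ref{l:local}, the interactions have the same degree and agree in $\Omega$. By Lemma \ref{l:equiv},
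\begin{equation}\label{start}
WB_1(J,J')=B_2(J,J')W,\qquad J,J'\in C_c^\infty(\Omega).
\end{equation}

\subsection{The leading coefficient}

Let $\Omega=\T$, and let $r=(u_*,v_*)\in\DD$ satisfy $v_*>u_*$. The point $r$ is the vertex of a broken light ray, which leaves the axis at $(u_*,u_*)$ and returns to it at $(v_*,v_*)$. Choose rectangles in $\T$ around these two points,
\[
R=\{u\in I,\ v_0<v<v_1\},\qquad R'=\{v\in I',\ u_1<u<u_0\},
\]
so small that $v_1<v_*$ and $u_*<u_1$. The time reflected construction for $R'$ produces the sources
\[
J'_{j,\psi'}=\zeta'g_j\,\psi'(v,G_j'),\qquad G_j'(u,v)=\int_u^{u_0}g_j(u',v)\,du',
\]
where $\zeta'$ is the reflected cutoff. Starting from \eqref{start}, we apply Lemma \ref{l:move} to the first argument, and then its reflected version to the second. This gives
\begin{equation}\label{broken}
WB_1(J_{1,\psi},J'_{1,\psi'})=B_2(J_{2,\psi},J'_{2,\psi'})W\quad\text{for all }\psi,\psi'.
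\end{equation}

Suppose that $G_2(r)>G_1(r)$. Then there are $\delta>0$ and an open neighbourhood $N$ of $r$, contained in $\DD\cap\{u\in I,\ v\in I',\ v>v_1,\ u<u_1\}$, such that
\[
v<v_*+\delta,\qquad G_2(u,v)>G_1(u,v_*+\delta)\qquad\text{for }(u,v)\in N .
\]
Let $J,J'\in C_c^\infty(N)$. By ($*$) and its reflection, $J=J_{2,\psi}$ and $J'=J'_{2,\psi'}$ for suitable $\psi$ and $\psi'$. Now consider the corresponding sources for $P_1$. The support of $J'_{1,\psi'}$ is a compact subset of $\{v<v_*+\delta\}$, because $\psi'$ is supported over these values of $v$. On the other hand, if $J_{1,\psi}(u,v)\ne0$, then $G_1(u,v)=G_2(u,\tilde v)$ for some $(u,\tilde v)\in N$. As $G_1$ is non-decreasing in $v$, this forces $v>v_*+\delta$.

Lemma \ref{l:causal} therefore gives $B_1(J_{1,\psi},J'_{1,\psi'})=1$. By \eqref{broken}, $B_2(J,J')W=W$ for all $J,J'\in C_c^\infty(N)$. This contradicts Proposition \ref{p:vertex}(i).

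Exchanging the interactions and replacing $W$ by $W^*$ excludes $G_1(r)>G_2(r)$. Thus $G_1(r)=G_2(r)$. Since $g_1=g_2$ in $R$, this says that
\[
\int_{u_*}^{v_*}(g_1-g_2)(u_*,v)\,dv=0,\qquad -1<u_*<v_*<1 .
\]
Differentiating in $v_*$ gives $g_1=g_2$ in $\DD\cap\{x>0\}$. The other half of $\DD$ follows by reflection. This proves (i).

\subsection{The field}

Assume now the hypotheses of (ii). Call a pair $(X,Y)$ of open subsets of $\DD$ \emph{matched} if
\[
WB_1(J,J')=B_2(J,J')W\quad\text{for all }J\in C_c^\infty(X),\ J'\in C_c^\infty(Y).
\]
By \eqref{start}, $(\Omega,\Omega)$ is matched.

Suppose that $(X,Y)$ is matched, and that $r\in\DD$ lies on a future light ray issuing from a point of $X$. We claim that $(N,Y)$ is matched for some neighbourhood $N$ of $r$. By reflection we may assume that the ray goes to the right. Choose a small rectangle $R\subset X$ around its initial point, and $N\subset\DD\cap\{u\in I,\ v>v_1\}$. As $g_1=g_2$ in $\DD$, we have $G_1=G_2$ in $N$. By ($*$), every $J\in C_c^\infty(N)$ satisfies $J=J_{1,\psi}=J_{2,\psi}$ with one and the same $\psi$. Lemma \ref{l:move} proves the claim. In the same way, $Y$ can be moved along past light rays.

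Let $r\in\hat\Omega$. Then $r$ is reached from $\Omega$ by two consecutive future light rays in $\DD$, and also by two consecutive past light rays in $\DD$. Four applications of the claim show that $(N,N)$ is matched for some neighbourhood $N$ of $r$. By Proposition \ref{p:vertex}(ii), $W$ intertwines in $N$. Since intertwining is a local property, $W$ intertwines in $\hat\Omega$. This proves (ii). \qed

\appendix
\section{The direct problem}

We prove Proposition \ref{p:direct}. Time is restricted to a compact interval, and constants are uniform on it.

\subsection{The Hamiltonians}

We use the following standard results, see \cite{Simon} and, for variable coefficients, \cite[Sections 2 and 3]{GP}.

First, $e^{-V(t)}\in L^r(\mu)$ for all $r<\infty$. The norm is controlled by $r$, the cutoff, a positive lower bound for $\tilde a_n$, upper bounds for the $|\tilde a_k|$, and $\|a_1(t,\cdot)\|_{L^2}$. The linear term is split off here by H\"older's inequality. Second, $H_0+V(t)$ is essentially self-adjoint on $\Dom H_0\cap\Dom V(t)$, with a lower bound controlled by these norms. Third, by Nelson's theorem, $e^{-\sigma H_0}$ is a contraction from $L^p(\mu)$ to $L^q(\mu)$ if $1<p\le q<\infty$ and $q-1\le e^{2m\sigma}(p-1)$.

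It follows that for small $\tau>0$ there is $q>2$ such that
\begin{equation}\label{hyper}
\|e^{-\tau H(t)}\|_{L^2\to L^q}\le C .
\end{equation}
Indeed, for small $\sigma$ and $2\le p\le4$, the operator $e^{-\sigma H_0}$ lowers $1/p$ by $c\sigma$, where $c=c(m)>0$. By H\"older's inequality, multiplication by $e^{-\sigma V}$ raises $1/p$ by $c\sigma/2$ at the cost of a factor $\|e^{-2V/c}\|_{L^1}^{c\sigma/2}$. The Trotter formula and Fatou's lemma give \eqref{hyper} with $1/q=(1-c\tau)/2$.

If $\xi\in\Dom H(t)\cap L^q$ with $q>2$, then $V(t)\xi\in L^2$. Testing against $\mathcal C$, which is a core for $H_0$, shows that $\xi\in\Dom H_0$. Hence $e^{-\tau H(t)}$ maps into $\mathcal C$, and $\mathcal C$ is a core for $H(t)$.

The lower bound for $H_0+2V(t)$ gives $H_0\le2H(t)+C$. Let $X$ be a Wick polynomial with coefficients $b_1,\chi\tilde b_2,\dots,\chi\tilde b_n$. The uniform lower bound for $H(t)\pm\epsilon X$, with small $\epsilon$, gives
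\[
\pm X\le C\Big(\|b_1\|_{L^2}+\max_k\|\tilde b_k\|_{L^\infty(\supp\chi)}\Big)(H(t)+C)\quad\text{on }\mathcal C .
\]
So the operators $H(t)$ have a common form domain $\F_+$, and they depend smoothly on $t$ as bounded forms on $\F_+$.

Kisy\'nski's theorem \cite{Kisynski} applies to every uniformly semibounded family of self-adjoint operators whose forms have a common domain and are $C^2$ in $t$. It provides a strongly continuous unitary propagator with the following property. For $\xi\in\Dom H(s)$, the path $\Psi(t)=U(t,s)\xi$ is $C^1$ in $\F$, lies in $\Dom H(t)$, and solves $i\p_t\Psi=H(t)\Psi$. In particular, $\Psi$ is bounded in $\F_+$.

\subsection{Approximate solutions}

Let $\Xi$ be a Lipschitz path in $\F$ with values in $\mathcal C$. Differentiating its inner product with the solutions above gives
\begin{equation}\label{duhamel}
\|U(t,s)\Xi(s)-\Xi(t)\|\le\int_s^t\|(H(r)-i\p_r)\Xi(r)\|\,dr .
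\end{equation}
This also holds when the Hamiltonian is piecewise constant in time. A constant path gives (b).

For $\Psi$ as above, put $\Psi_\tau(t)=e^{-\tau H(t)}\Psi(t)$. In the sense of forms,
\[
e^{-\tau H(t')}-e^{-\tau H(t)}=-\int_0^\tau e^{-(\tau-\sigma)H(t')}\big(V(t')-V(t)\big)e^{-\sigma H(t)}\,d\sigma .
\]
The semigroups are bounded on $\F_+$, and they map its dual to $\F$ with norm $O(\sigma^{-1/2})$ at time $\sigma$. So the left-hand side has norm at most $C\sqrt\tau\,|t'-t|$ from $\F_+$ to $\F$. Thus $\Psi_\tau$ is a Lipschitz path in $\F$ with values in $\mathcal C$, and for almost every $t$
\begin{equation}\label{approx}
\|(H(t)-i\p_t)\Psi_\tau\|\le C\sqrt\tau,\qquad \|\Psi_\tau\|_{L^q}+\|H_0\Psi_\tau\|\le C_\tau ,
\end{equation}
where $q=q(\tau)>2$. Moreover, $\Psi_\tau(t)\to\Psi(t)$ as $\tau\to0$.

\subsection{Proof of (a), (c), (d) and (e)}

For (a), insert $\Xi=\Psi_\tau$ in the inequality \eqref{duhamel} for $U_\nu$. By \eqref{approx}, H\"older's inequality and the equivalence of norms on polynomials, the right-hand side is at most
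\[
C\sqrt\tau+C_\tau\int_s^t\|V_\nu(r)-V(r)\|_{L^2(\mu)}\,dr .
\]
Let $\nu\to\infty$ and then $\tau\to0$. This gives convergence on the dense set $\Dom H(s)$, and hence everywhere. The same proof applies when the $V_\nu$ are piecewise constant in time.

For (c), write $D=D_w(t)$ and $\dot w=\p_tw$. The commutation relations give, on $\mathcal C$,
\begin{align*}
D^*H_0D&=H_0+\pi(\dot w)+\phi(m^2w-\p_x^2w)+\tfrac12\int\big(\dot w^2+(\p_xw)^2+m^2w^2\big)dx,\\
-iD^*\p_tD&=\phi(\ddot w)-\pi(\dot w)+\tfrac12\int\big(w\ddot w-\dot w^2\big)dx,\\
D^*V(t)D&=\int\wick{P(t,x,\phi+w)}\,dx .
\end{align*}
The sum is the Hamiltonian of $P^w$ plus the scalar $\p_t\theta$. Let $\Psi_\tau$ be the approximate solution for $P^w$. Then $\Xi=e^{-i\theta}D\Psi_\tau$ is Lipschitz, takes values in $\mathcal C$, and satisfies $\|(H-i\p_t)\Xi\|\le C\sqrt\tau$. Apply \eqref{duhamel} and let $\tau\to0$.

For (d), let $\Psi_\tau$ be the approximate solution for $P+Jz$, and let $h$ be the mesh. On $[t_{j-1},t_j]$ put $b(r)=\int_{t_{j-1}}^rJ(r',\cdot)\,dr'$ and $\Xi=e^{i\phi(b)}\Psi_\tau$. Then
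\[
(H-i\p_r)\Xi=e^{i\phi(b)}\Big(H+\phi(J)-i\p_r+\pi(b)+\tfrac12\|b\|_{L^2}^2\Big)\Psi_\tau ,
\]
which has norm at most $C\sqrt\tau+C_\tau h$. By \eqref{duhamel},
\[
\big\|e^{-i\phi(f_j)}U(t_j,t_{j-1})\Psi_\tau(t_{j-1})-\Psi_\tau(t_j)\big\|\le(t_j-t_{j-1})\big(C\sqrt\tau+C_\tau h\big).
\]
Sum over $j$, and let $h\to0$ and then $\tau\to0$.

For (e) we follow the classical argument of \cite{Segal,GJ}. Conjugation by $e^{i\sigma H_0}$ enlarges the interval of localization by at most $|\sigma|$ on each side. Conjugation by $e^{i\sigma V(r)}$ enlarges it by an arbitrarily small amount, and depends only on the coefficients in the enlarged interval. This is because the remaining part of $V(r)$ commutes both with that part and with the operator being conjugated. By the piecewise constant version of (a), $U(t,s)$ is a limit of products of operators $e^{-i\sigma H(r)}$ with frozen times $r$. Each of these is a limit of Trotter products of $e^{-i\sigma'H_0}$ and $e^{-i\sigma'V(r)}$. Both assertions of (e) pass to these limits. \qed

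\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7 (2005).

\bibitem{Araki} H. Araki, A generalization of Borchers theorem, \emph{Helv. Phys. Acta} 36 (1963).

\bibitem{Borchers} H.-J. Borchers, \"Uber die Vollst\"andigkeit lorentzinvarianter Felder in einer zeitartigen R\"ohre, \emph{Nuovo Cimento} 19 (1961).

\bibitem{BF} D. Buchholz and K. Fredenhagen, A $C^*$-algebraic approach to interacting quantum field theories, \emph{Comm. Math. Phys.} 377 (2020).

\bibitem{CLOP1} X. Chen, M. Lassas, L. Oksanen and G. P. Paternain, Detection of Hermitian connections in wave equations with cubic non-linearity, \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem{CLOP2} X. Chen, M. Lassas, L. Oksanen and G. P. Paternain, Inverse problem for the Yang--Mills equations, \emph{Comm. Math. Phys.} 384 (2021).

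\bibitem{GP} C. G\'erard and A. Panati, Spectral and scattering theory for space-cutoff $P(\varphi)_2$ models with variable metric, arXiv:0806.4377.

\bibitem{GJ} J. Glimm and A. Jaffe, A $\lambda\phi^4$ quantum field theory without cutoffs. I, \emph{Phys. Rev.} 176 (1968).

\bibitem{Hepp} K. Hepp, The classical limit for quantum mechanical correlation functions, \emph{Comm. Math. Phys.} 35 (1974).

\bibitem{Kisynski} J. Kisy\'nski, Sur les op\'erateurs de Green des probl\`emes de Cauchy abstraits, \emph{Studia Math.} 23 (1964).

\bibitem{Krener} A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, \emph{SIAM J. Control} 12 (1974).

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018).

\bibitem{LNOS} M. Lassas, M. Nursultanov, L. Oksanen and J. C. Schotland, Quantum field theory and inverse problems: imaging with entangled photons, arXiv:2506.03653.

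\bibitem{LUW} M. Lassas, G. Uhlmann and Y. Wang, Inverse problems for semilinear wave equations on Lorentzian manifolds, \emph{Comm. Math. Phys.} 360 (2018).

\bibitem{LL} T. Liimatainen and Y.-H. Lin, Uniqueness results for inverse source problems for semilinear elliptic equations, \emph{Inverse Problems} 40 (2024).

\bibitem{SBS} A. S\'a Barreto and P. Stefanov, Recovery of a general nonlinearity in the semilinear wave equation, arXiv:2107.08513.

\bibitem{SAK} M. Saravani, S. Aslanbeigi and A. Kempf, Spacetime curvature in terms of scalar field propagators, \emph{Phys. Rev. D} 93 (2016).

\bibitem{SS} H. Sasaki and A. Suzuki, An inverse scattering problem for the Klein--Gordon equation with a classical source in quantum field theory, arXiv:1101.0310.

\bibitem{Schlegelmilch} T. Schlegelmilch, Local scattering operators for $P(\phi)_2$ models and the time-dependent Schr\"odinger equation, arXiv:math-ph/0512091.

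\bibitem{Schroer} B. Schroer, Uniqueness of inverse scattering problem in local quantum physics, arXiv:hep-th/0106066.

\bibitem{Segal} I. Segal, Notes toward the construction of nonlinear relativistic quantum fields, I, \emph{Proc. Nat. Acad. Sci. USA} 57 (1967).

\bibitem{Simon} B. Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}, Princeton University Press, 1974.

\bibitem{Strohmaier} A. Strohmaier, On the local structure of the Klein--Gordon field on curved spacetimes, \emph{Lett. Math. Phys.} 54 (2000).

\bibitem{SW} A. Strohmaier and E. Witten, The timelike tube theorem in curved spacetime, arXiv:2303.16380.

\end{thebibliography}

\end{document}
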